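\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Po}{\mathbb{P}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Ep}{\mathbf{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mS}{\mathcal{S}}

\begin{document}

\title[Directed paths through a vertex]{Directed paths through a vertex:\\ the sign of a correlation in random orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orient the edges of a graph uniformly at random. Given three vertices $a,s,b$, consider the event that $a$ can reach $s$ and the event that $s$ can reach $b$. Alm and Linusson observed that these events can be positively correlated, and asked for a characterization of the graphs in which this never happens. We prove that these are exactly the graphs in which every block is an edge, a cycle or $K_4$.

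We also settle two of their conjectures. The first states that the correlation is never positive when $s$ has degree two. We show that it fails, by a factor exponential in the number of vertices, even for series-parallel graphs. The second implies that both signs are to be expected in a typical graph. We prove that both signs occur in almost all graphs.
\end{abstract}

\maketitle

\section{Introduction}
This article studies a correlation between directed paths in random orientations. Let $G$ be a finite connected simple graph, and orient each edge by an independent fair coin toss. We write $u\to v$ if there is a directed path from $u$ to $v$. A classical result of McDiarmid~\cite{McD} states that the set of vertices reachable from $s$ is distributed as the cluster of $s$ in a uniformly random subgraph of $G$. By Harris' inequality~\cite{Harris}, the events $s\to a$ and $s\to b$ are therefore non-negatively correlated in every graph (see also~\cite{Linusson,Narayanan}). What happens if one of the two paths is required to enter $s$ instead of leaving it?

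For distinct vertices $a,s,b$, let
$$\Gamma(a,s,b)=\Po(a\to s,\ s\to b)-\Po(a\to s)\,\Po(s\to b).$$
We call the triple $(a,s,b)$ \emph{positive} if $\Gamma(a,s,b)>0$, and \emph{negative} if $\Gamma(a,s,b)<0$. The two events compete for the edges at $s$, so one might expect that no triple is positive. Alm and Linusson~\cite{AL} confirmed this for trees, cycles and $K_4$, but found that every triple of $K_n$ is positive for $n\geq 5$. With Janson, they then studied the same correlation after averaging over a random graph~\cite{AJL}.

The graphs with no positive triple are said to be of \emph{Class~I} in~\cite{AL}. Alm and Linusson asked for a characterization of this class. They guessed that its large members are assembled from cycles and trees, and asked whether all its members with at least five vertices are outerplanar.

Our main result is the requested characterization: a graph has no positive triple if and only if each of its blocks is an edge, a cycle or $K_4$. More precisely, in any $2$-connected graph other than a cycle or $K_4$, every vertex $s$ of maximum degree has two neighbors $a,b$ such that $(a,s,b)$ is positive. So $K_4$ is the only block missing from their guess, and the only obstruction to outerplanarity.

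The proof uses two known results. The first is an identity between orientations and subgraphs, a special case of a theorem of Bernardi and Fang~\cite{BF}. When $a$ is adjacent to $s$, it expresses $\Gamma(a,s,b)$ in terms of undirected percolation. The second is Gladkov's inequality for the connections between three vertices in percolation~\cite{Gladkov}. We combine them to bound $\Gamma(a,s,b)$ from below, and then average over the neighbors $a,b$ of $s$.

Our other results concern two conjectures from~\cite{AL}. The first states that $(a,s,b)$ is never positive when $s$ has degree at most two. We show that it is false, and that the ratio between $\Po(a\to s,\ s\to b)$ and $\Po(a\to s)\,\Po(s\to b)$ can be exponentially large when $s$ has degree two. The second states that most graphs are of \emph{Class~II}, a class which contains every graph having both a positive and a negative triple. We prove it.

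\section{Notation}
This section fixes our conventions for orientations and percolation.

All graphs are finite and simple. A \emph{block} of a connected graph is a bridge or a maximal $2$-connected subgraph. For a block $B$ and a vertex $v$, we denote by $v_B$ the vertex of $B$ closest to $v$.

We write $\Po$ for probabilities in the uniformly random orientation, with the convention that $v\to v$ always holds. Reversing all the edges shows that $\Po(u\to v)=\Po(v\to u)$. A \emph{fourientation}~\cite{BH} gives each edge $uv$ one of four states: usable only from $u$ to $v$, usable only from $v$ to $u$, usable in both directions, or not usable. The last two states are called \emph{open} and \emph{closed}.

In \emph{percolation}, each edge is open or closed with probability $1/2$, independently. We write $\Pp$ and $\Ep$ for the corresponding probability and expectation, and call \emph{clusters} the components of the open subgraph. The clusters induce a partition of any set of vertices, and we use bars to denote such partitions. For instance $ab|s$ is the event that $a$ and $b$ lie in a common cluster not containing $s$, and $a|s$ is the event that $a$ and $s$ lie in different clusters. The members of a partition $\pi$ are called \emph{parts}, and $|\pi|$ is their number.

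\section{Graphs with no positive triple}
In this section we characterize Class~I.

\subsection{Main result}
The heart of the matter is the $2$-connected case.

\begin{theorem}\label{thm:main}
Let $G$ be a $2$-connected graph which is neither a cycle nor $K_4$, and let $s$ be a vertex of maximum degree. Then $s$ has two neighbors $a,b$ such that $\Gamma(a,s,b)>0$.
\end{theorem}

Applying Theorem~\ref{thm:main} block by block gives the characterization.

\begin{corollary}\label{cor:main}
A connected graph has no positive triple if and only if each of its blocks is an edge, a cycle or $K_4$.
\end{corollary}

The next two examples, both due to Alm and Linusson~\cite{AL}, explain the exceptions.

\begin{example}\label{ex:cycle}
Let $a,s,b$ be distinct vertices of a cycle. Let $x,y,z\leq 1/2$ be the probabilities that the three arcs between $a$ and $s$, between $s$ and $b$, and between $b$ and $a$ are directed in a prescribed way. Then $\Po(a\to s,\ s\to b)=xy+xyz$, while
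$$\Po(a\to s)\,\Po(s\to b)=\big(x+yz(1-x)\big)\big(y+xz(1-y)\big)> xy+\tfrac z2(x^2+y^2)\geq xy+xyz.$$
Hence every triple is negative.
\end{example}

\begin{example}\label{ex:K4}
In $K_4$ one has $\Po(a\not\to s)=\Po(s\not\to b)=1/4$, and the probability that both events occur is $1/16$. Hence $\Gamma(a,s,b)=0$ for every triple.
\end{example}

\begin{remark}
By Corollary~\ref{cor:main}, the graph obtained by attaching a pendant edge to $K_4$ is of Class~I. So the outerplanarity question of~\cite{AL} has a negative answer as stated. The answer is positive for $2$-connected graphs: with at least five vertices, the only ones of Class~I are the cycles.
\end{remark}

\subsection{Reduction to blocks}
Let us deduce Corollary~\ref{cor:main} from Theorem~\ref{thm:main}. We have $u\to v$ if and only if $u_B\to v_B$ inside $B$ for every block $B$. Distinct blocks are oriented independently, so
\begin{equation}\label{eq:blocks}
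\frac{\Po(a\to s,\ s\to b)}{\Po(a\to s)\,\Po(s\to b)}=\prod_B\frac{\Po(a_B\to s_B,\ s_B\to b_B)}{\Po(a_B\to s_B)\,\Po(s_B\to b_B)},
\end{equation}
where the factor indexed by $B$ is computed in $B$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If some block is not an edge, a cycle or $K_4$, then it contains a positive triple by Theorem~\ref{thm:main}. This triple is positive in the whole graph by~\eqref{eq:blocks}.

Conversely, suppose that every block is of one of these three kinds. We show that each factor of~\eqref{eq:blocks} is at most~$1$. The factor equals $1$ if $s_B\in\{a_B,b_B\}$. If $a_B,s_B,b_B$ are distinct, we use Examples~\ref{ex:cycle} and~\ref{ex:K4}.

In the remaining case the two events are $u\to v$ and $v\to u$ for some distinct $u,v\in B$. If $u$ and $v$ are adjacent, then one of these events always occurs, so their covariance is $-\Po(u\not\to v)^2<0$. Otherwise $B$ is a cycle. Let $x,y\leq 1/2$ be the probabilities that its two arcs are directed from $u$ to $v$. Then
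$$\Po(u\to v)^2=(x+y-xy)^2\geq \tfrac9{16}(x+y)^2>2xy=\Po(u\to v,\ v\to u).\qedhere$$
\end{proof}

\subsection{From orientations to percolation}
We now recall the two results on which the proof of Theorem~\ref{thm:main} rests, with short proofs for completeness. The first is the case $A=\{(v_j,v_i)\mid i<j\}$, $B=\emptyset$ of the main theorem of Bernardi and Fang~\cite{BF}, and we use their method of changing one edge at a time. The case $k=2$ is due to McDiarmid~\cite{McD}.

\begin{lemma}[\cite{BF}]\label{lem:swap}
For distinct vertices $v_1,\ldots,v_k$,
$$\Po(v_i\not\to v_j\textrm{ for all }i<j)=\Pp(v_1|v_2|\cdots|v_k).$$
\end{lemma}

\begin{proof}
Call a fourientation \emph{good} if $v_i$ cannot reach $v_j$ whenever $i<j$. Fix an edge $e=uv$ and the states of all the other edges. We claim that the number of good states of $e$ among its two orientations equals the number of good states among open and closed. The lemma follows by replacing the randomly oriented edges by percolation edges one after the other.

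If the closed state is not good, then no state is. Suppose that it is good. A path uses $e$ at most once, so the open state is good if and only if both orientations are good. It remains to show that at least one orientation is good. If not, there are indices $i<j$ and $i'<j'$ and directed paths avoiding $e$ from $v_i$ to $u$, from $v$ to $v_j$, from $v_{i'}$ to $v$, and from $u$ to $v_{j'}$. Then $v_i$ reaches $v_{j'}$ and $v_{i'}$ reaches $v_j$ without using $e$. Since the closed state is good, we get $i<j\leq i'<j'\leq i$, a contradiction.
\end{proof}

The second result was conjectured by Aas and proved by Gladkov.

\begin{lemma}[\cite{Gladkov}]\label{lem:gladkov}
Let $a,b,c$ be distinct vertices of any graph, and let $p_1,p_2,p_3$ be the probabilities of $ab|c$, $ac|b$ and $bc|a$. Then
$$\Pp(abc)\,\Pp(a|b|c)\geq p_1p_2+p_1p_3+p_2p_3.$$
\end{lemma}

\begin{proof}
Give each edge its own probability of being open, and let $Q$ be the left-hand side minus the right-hand side. Fix an edge $e$. Let $\alpha_i$ be the probability that opening $e$ changes $a|b|c$ into the $i$th partition with two parts, and let $\beta_i$ be the probability that it changes this partition into $abc$. No other change is possible. Hence $Q$ is a quadratic function of the parameter of $e$, with leading coefficient
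$$-\sum_i\alpha_i\sum_j\beta_j-\sum_{i<j}(\alpha_i-\beta_i)(\alpha_j-\beta_j)=-\sum_i\alpha_i\beta_i-\sum_{i<j}(\alpha_i\alpha_j+\beta_i\beta_j)\leq0.$$
So $Q$ is concave in each parameter. It vanishes when all the parameters are $0$ or $1$, hence it is non-negative.
\end{proof}

Combining the two lemmas gives our lower bound on $\Gamma$.

\begin{lemma}\label{lem:pair}
Let $a,b$ be distinct neighbors of $s$, and let $G'$ be obtained from $G$ by deleting the edges $sa$ and $sb$. Let $t',x,y,z,w'$ be the probabilities of $abs$, $as|b$, $bs|a$, $ab|s$, $a|s|b$ for percolation on $G'$. Then
\begin{equation}\label{eq:exact}
16\,\Gamma(a,s,b)=4t'w'-4xy-2z(x+y)-z^2,
\end{equation}
and consequently
\begin{equation}\label{eq:lower}
16\,\Gamma(a,s,b)\geq z\,(2x+2y-z).
\end{equation}
\end{lemma}

\begin{proof}
The covariance of two events equals that of their complements. If $a\not\to s$, then the edge $sa$ is directed from $s$ to $a$. If moreover $s\not\to b$, then $a\not\to b$. Thus Lemma~\ref{lem:swap} gives
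$$\Gamma(a,s,b)=\Pp(a|s|b)-\Pp(a|s)\,\Pp(s|b),$$
where percolation is performed on $G$. Considering the states of $sa$ and $sb$, we find
$$\Pp(a|s|b)=\frac{w'}4,\qquad \Pp(a|s)=\frac{2w'+2y+z}4,\qquad \Pp(s|b)=\frac{2w'+2x+z}4.$$
Since $t'+x+y+z+w'=1$, this gives~\eqref{eq:exact}. Lemma~\ref{lem:gladkov} applied to $G'$ gives $t'w'\geq xy+z(x+y)$, and~\eqref{eq:lower} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for maximum degree at least four}
We fix $G$ and $s$ as in Theorem~\ref{thm:main}, and use the following notation in this subsection and the next. Let $\Delta\geq3$ be the degree of $s$, let $N$ be its set of neighbors, and let $H=G-s$. The graph $H$ is connected, and each vertex of $N$ has degree at most $\Delta-1$ in $H$. We perform percolation on $H$, and denote by $\pi$ the induced partition of $N$. Let $\mA$ be the event that $\pi$ has a single part, and let $t=\Pp(\mA)>0$.

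Suppose that $\Delta\geq 4$. Since $H$ is connected, the number $z$ in Lemma~\ref{lem:pair} is positive for all distinct $a,b\in N$. By~\eqref{eq:lower}, it suffices to find $a,b$ such that $2x+2y-z>0$. We will sum this quantity over all ordered pairs.

Condition on the percolation in $H$, and consider the edges at $s$ other than $sa$ and $sb$. If $a$ and $b$ lie in the same part, of size $n$, then $ab|s$ has conditional probability $2^{2-n}$. If they lie in different parts, of sizes $n$ and $n'$, then $as|b$ has conditional probability $(1-2^{1-n})2^{1-n'}$. The sums of $x$ and of $y$ over ordered pairs are equal, so
$$\sum_{a\neq b}(2x+2y-z)=4\,\Ep[F(\pi)],$$
where, for a partition with parts of sizes $n_1,n_2,\ldots$,
\begin{equation}\label{eq:F}
F(\pi)=\sum_{i\neq j}n_i(1-2^{1-n_i})\,n_j2^{1-n_j}-\sum_i n_i(n_i-1)2^{-n_i}.
\end{equation}
It therefore suffices to prove that $\Ep[F(\pi)]>0$. On $\mA$ we have $F(\pi)=-\Delta(\Delta-1)2^{-\Delta}$. We will show that the other partitions make up for this loss.

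For $a\in N$, let $I_a$ be the event that all the edges of $H$ at $a$ are closed. Let $j_a$ be the number of parts in the partition of $N\setminus\{a\}$ induced by the open edges of $H-a$. The event $I_a$ is independent of the edges of $H-a$, and $\Pp(I_a)\geq 2^{1-\Delta}$. On $I_a$, the set $\{a\}$ is a part of $\pi$ and $|\pi|=j_a+1$.

\begin{lemma}\label{lem:tree}
On $\mA$ we have $\sum_{a\in N}j_a\leq2\Delta-2$. Moreover, $\Pp(I_a,\ j_a=1)>0$ for some $a\in N$.
\end{lemma}

\begin{proof}
On $\mA$, let $T$ be a minimal open tree containing $N$. Then $j_a\leq\deg_T(a)$ for $a\in N$. The degrees in $T$ sum to $2|V(T)|-2$, and the vertices of $T$ outside $N$ have degree at least $2$. This gives the first statement. For the second, take a minimal tree of $H$ containing $N$ and let $a$ be one of its leaves. Then $a\in N$, and $N\setminus\{a\}$ lies in one component of $H-a$.
\end{proof}

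\begin{lemma}\label{lem:F}
Let $\Delta\geq5$. If $\pi$ has at least two parts, and exactly $k$ of them are singletons, then $F(\pi)\geq\frac56\,k\,(\Delta-|\pi|)$.
\end{lemma}

\begin{proof}
Suppose first that $k=0$. Let $m=n_j\geq2$ be the size of a smallest part, and let $n=n_i$ be the size of any other part. We have $m(1-2^{1-m})\geq m-1$, and $(n-1)2^{-n}\leq(m-1)2^{-m}$. Hence the term $(i,j)$ of the first sum in~\eqref{eq:F} is at least
$$n(m-1)2^{1-m}\geq n(n-1)2^{-n}+m(m-1)2^{-m}.$$
Summing over $i\neq j$ gives $F(\pi)\geq0$.

Suppose now that $k\geq1$. The number $\Delta-|\pi|$ is the sum of $n_i-1$ over the parts of size at least $2$. To such a part $i$, of size $n$, we assign its term in the second sum of~\eqref{eq:F} and the $k$ terms $(i,j)$ in which $j$ is a singleton. Their total falls short of $\frac56k(n-1)$ by
$$\delta=\tfrac56k(n-1)-kn(1-2^{1-n})+n(n-1)2^{-n}.$$
For $n=2$ we get $\delta=(3-k)/6$, and for $n=3$ we get $\delta=(9-7k)/12$. For $n\geq4$, the number $\delta$ decreases with $k$, and at $k=1$ it equals $n(n+1)2^{-n}-(n+5)/6<0$. So $\delta\leq1/3$ always, and $\delta>0$ only if $n\leq3$ and $n+k\leq4$.

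In that case there is another part $i'$ of size at least $2$, because $\Delta\geq5$. The term $(i',i)$ is at least $n2^{1-n}\geq3/4$, and we assign it to $i$ as well. No term is assigned twice, and the unassigned terms are non-negative.
\end{proof}

We can now show that $\Ep[F(\pi)]>0$.
\smallskip

\noindent\textbf{Case 1: $\Delta\geq5$.} By Lemma~\ref{lem:F} and the independence of $I_a$ and $j_a$,
$$\Ep[F(\pi)\mathbf 1_{\mA^c}]\geq\frac56\sum_{a\in N}\Ep\big[\mathbf 1_{I_a}(\Delta-1-j_a)\big]\geq\frac56\,2^{1-\Delta}\,\Ep\Big[\sum_{a\in N}(\Delta-1-j_a)\Big].$$
The terms of the last sum are non-negative. By Lemma~\ref{lem:tree}, this sum is at least $(\Delta-1)(\Delta-2)$ on $\mA$, and it is positive on an event of positive probability disjoint from $\mA$. Therefore
$$\Ep[F(\pi)]>t\,(\Delta-1)\,2^{-\Delta}\Big(\tfrac53(\Delta-2)-\Delta\Big)\geq0.$$

\noindent\textbf{Case 2: $\Delta=4$.} The values of $F$ are as follows.
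$$\begin{array}{c|ccccc}
\textrm{sizes of the parts}&(4)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\\hline
F&-3/4&3/2&1&3/2&0
\end{array}$$
Let $\mu$ and $\nu$ be the probabilities of the types $(3,1)$ and $(2,1,1)$. It suffices to prove that $t<2(\mu+\nu)$.

Fix $a\in N$ and condition on the edges of $H-a$. For $\mA$ to occur, $a$ needs an open edge to each of the $j_a$ clusters meeting $N\setminus\{a\}$. There are at most three edges at $a$, so this has probability at most $7/8$ if $j_a=1$, and at most $3/8$ if $j_a=2$. Since $\Pp(I_a)\geq1/8$, we obtain
$$t\leq7\,\Pp(I_a,\ j_a=1)+3\,\Pp(I_a,\ j_a=2)+\Pp(\mA,\ j_a=3).$$
By Lemma~\ref{lem:tree}, on $\mA$ at most one $a\in N$ has $j_a=3$. Let $\mS\subseteq\mA$ be the event that there is one. Summing over $a$ gives
$$4t\leq7\mu+6\nu+\Pp(\mS).$$

On $\mS$, the vertex $a$ with $j_a=3$ has exactly three edges in $H$. They are open, and lead to three different clusters of $H-a$, each containing one vertex of $N$. Closing any one of these edges gives a configuration of type $(3,1)$. From this configuration we recover $a$, as the only vertex in the part of size $3$ whose removal separates the other two. We then recover the edge, as the only closed edge of $H$ at $a$. All configurations are equally likely, so $3\,\Pp(\mS)\leq\mu$.

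Since $\mu>0$ by Lemma~\ref{lem:tree}, we conclude that $4t\leq\frac{22}3\mu+6\nu<8(\mu+\nu)$. This proves Theorem~\ref{thm:main} for $\Delta\geq4$.

\subsection{Proof of Theorem~\ref{thm:main} for maximum degree three}
Let $\Delta=3$ and $N=\{a,b,c\}$. Each of $a,b,c$ has degree $1$ or $2$ in $H$, and every vertex of $H$ has degree at most $3$. The hypothesis $G\neq K_4$ is used in the following lemma.

\begin{lemma}\label{lem:t}
We have $t<2/5$.
\end{lemma}

\begin{proof}
If $N$ spans three edges, then $G=K_4$, which is excluded.

Suppose that $N$ spans two edges, say $ab$ and $ac$. Then $a$ has no other edge in $H$, and $b,c$ have at most one other edge each. For $\mA$ to occur, either $ab$ and $ac$ are both open, or exactly one of them is open and both other edges are open. Hence $t\leq\frac14+\frac12\cdot\frac14=\frac38$.

Suppose that $N$ spans one edge, say $ab$. At most three edges of $H$ meet $\{a,b\}$, and $\mA$ requires at least two of them to be open. It also requires an open edge at $c$. Hence $t\leq\frac12\cdot\frac34=\frac38$.

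Finally, suppose that $N$ spans no edge. The event $\mA$ requires an open edge at each of $a,b,c$. If one of them has degree $1$ in $H$, this gives $t\leq9/32$. Otherwise this requirement has probability $27/64$. Let $v$ be a neighbor of $a$ in $H$. Consider the event that $av$ is open, that all the other edges at $a$ and $v$ are closed, and that $b$ and $c$ each have an open edge. Each of $b,c$ has an edge not incident to $v$, so this event has probability at least $\frac1{16}\cdot\frac14$. It satisfies the requirement but is disjoint from $\mA$. The two choices of $v$ give disjoint events, so $t\leq25/64$.
\end{proof}

Let $p,q,r,w$ be the probabilities of $ab|c$, $ac|b$, $bc|a$, $a|b|c$ for percolation on $H$. We name the vertices of $N$ so that $p\leq q$ and $p\leq r$, and we prove that $\Gamma(a,s,b)>0$.

The graph $G'$ of Lemma~\ref{lem:pair} is $H$ with the pendant edge $cs$. Hence
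$$t'=\frac t2,\qquad x=\frac q2,\qquad y=\frac r2,\qquad z=p+\frac t2,\qquad w'=w+\frac{q+r}2,$$
and~\eqref{eq:exact} becomes
$$16\,\Gamma(a,s,b)=2tw-(pq+pr+qr)+\frac t2(q+r)-tp-p^2-\frac{t^2}4.$$
Lemma~\ref{lem:gladkov} applied to $H$ gives $tw\geq pq+pr+qr\geq3p^2$. Using also $q+r=1-t-w-p$, we get
$$16\,\Gamma(a,s,b)\geq\frac{tw}2+\frac t2-\frac{3t^2}4-\frac{3tp}2-p^2\geq\frac t2-\frac{3t^2}4-\frac{3tp}2+\frac{p^2}2.$$
With $\xi=p/t$, this reads
\begin{equation}\label{eq:cubic}
\frac{32\,\Gamma(a,s,b)}{t^2}\geq\frac1t-\frac32-3\xi+\xi^2.
\end{equation}

If $\xi\leq3/8$, we use $1/t>5/2$ from Lemma~\ref{lem:t}. The right-hand side of~\eqref{eq:cubic} is then at least $1-3\xi+\xi^2\geq1/64$. If $\xi\geq3/8$, we use instead
$$\frac1t=\frac{t+p+q+r+w}t\geq1+3\xi+3\xi^2.$$
The right-hand side of~\eqref{eq:cubic} is then at least $4\xi^2-1/2\geq1/16$. In both cases $\Gamma(a,s,b)>0$, and Theorem~\ref{thm:main} is proved.

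\section{Vertices of degree two and typical graphs}
In this section we settle the two conjectures of Alm and Linusson stated in the introduction.

\subsection{Results}
If $s$ has degree $1$, the events $a\to s$ and $s\to b$ exclude each other. If $s$ has degree $2$ and $a,b$ are its neighbors, then $t'=x=y=0$ in~\eqref{eq:exact}, so $\Gamma(a,s,b)=-z^2/16\leq0$. The situation is very different when $a$ and $b$ are far from $s$.

\begin{theorem}\label{thm:two}
For every $m\geq1$ there is a connected series-parallel graph, with $O(m)$ vertices and bounded degrees, containing distinct vertices $a,s,b$ such that $s$ has degree $2$ and
$$\Po(a\to s,\ s\to b)\geq\frac{16}{25}\,(1.01)^m\;\Po(a\to s)\,\Po(s\to b).$$
In particular, $(a,s,b)$ is positive for $m\geq45$.
\end{theorem}

\begin{remark}
Exponential growth is the most that can happen. In a connected graph with $n$ vertices, the ratio in~\eqref{eq:blocks} is at most $1/\Po(s\to b)\leq2^{n-1}$.
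\end{remark}

Our last result shows that almost all graphs are of Class~II.

\begin{theorem}\label{thm:typical}
Let $G$ be a uniformly random graph on $n$ labeled vertices. With probability tending to $1$ as $n\to\infty$, the graph $G$ has both a positive and a negative triple. Moreover, with probability tending to $1$, every triple of pairwise non-adjacent vertices is negative.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:two}}
We first build a block in which the events $u\to v$ and $v\to u$ are positively correlated. The idea is to give the two paths many separate ways in and out, so that they rarely compete, and one short path that can serve them both.

Let $k=100$ and $\varepsilon=2^{-17}$. The graph $W$ has four branch vertices $u,v,x,y$. Each of the pairs $ux,uy,vx,vy$ is joined by $k$ paths of length $17$, called \emph{long}. The pair $xy$ is joined by one path of length $2$, called \emph{short}. All these paths are internally disjoint. The graph $W$ is $2$-connected. It is series-parallel, since it is obtained from $K_4$ minus an edge by adding parallel edges and subdividing.

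\begin{lemma}\label{lem:W}
In $W$ we have $\Po(u\to v,\ v\to u)\geq1.01\;\Po(u\to v)^2$.
\end{lemma}

\begin{proof}
A path from $u$ to $v$ consists of a long path at $u$, a long path at $v$ and, if these end at different vertices of $\{x,y\}$, the short path. The union bound gives
$$\Po(u\to v)\leq k^2\varepsilon^2\big(2+2\cdot\tfrac14\big)=\tfrac52k^2\varepsilon^2.$$

Call a pair $(z_1,z_2)\in\{x,y\}^2$ \emph{usable} if $z_1=z_2$ or the short path is directed from $z_1$ to $z_2$. The number $M$ of usable pairs is $2$ or $3$, each with probability $1/2$, so $M^2$ has mean $13/2$.

Fix the orientation of the short path. Choose usable pairs $(z_1,z_2)$ and $(z_3,z_4)$, and four distinct long paths going from $u$ to $z_1$, from $z_2$ to $v$, from $v$ to $z_3$, and from $z_4$ to $u$. There are at least $M^2k^2(k-1)^2$ choices. For each choice, consider the event that these four paths are directed as indicated and that no other long path is directed. It has probability
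$$\varepsilon^4(1-2\varepsilon)^{4k-4}\geq\varepsilon^4(1-8k\varepsilon),$$
and it implies both $u\to v$ and $v\to u$. Different choices give disjoint events. Therefore
$$\frac{\Po(u\to v,\ v\to u)}{\Po(u\to v)^2}\geq\frac{13/2}{25/4}\Big(1-\frac1k\Big)^2(1-8k\varepsilon)>1.04\cdot0.98\cdot0.993>1.01.\qedhere$$
\end{proof}

Now take $m$ copies of $W$, and identify the vertex $v$ of each copy with the vertex $u$ of the next. Attach two pendant vertices $a$ and $b$ to the vertex $u$ of the first copy. Attach a triangle to the vertex $v$ of the last copy, and let $s$ be one of the two new vertices of this triangle. Then $s$ has degree $2$.

We evaluate the factors of~\eqref{eq:blocks}. The two pendant edges contribute $1$. Each copy of $W$ contributes at least $1.01$ by Lemma~\ref{lem:W}. The triangle contributes $(1/4)/(5/8)^2=16/25$. This proves Theorem~\ref{thm:two}.

\begin{remark}
The conjecture also fails for $2$-connected graphs. Join the third vertex of the triangle to $a$ and to $b$ by two new paths of length $L$. The resulting graph is $2$-connected and $s$ still has degree $2$. The three probabilities defining $\Gamma(a,s,b)$ change by at most $2^{2-L}$ each.
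\end{remark}

\subsection{Proof of Theorem~\ref{thm:typical}}
With probability tending to $1$, the graph $G$ is $2$-connected, has three pairwise non-adjacent vertices, and has all its degrees between $0.45n$ and $0.55n$. Theorem~\ref{thm:main} then provides a positive triple. So it suffices to prove the second statement. In what follows, $\Po$ refers to the orientation only, with $G$ fixed.

Let $\mE$ be the event that every strongly connected component has at most $n-3$ vertices.

\begin{lemma}\label{lem:giant}
With probability tending to $1$, the graph $G$ satisfies $\Po(\mE)\leq2^{-1.2n}$.
\end{lemma}

\begin{proof}
Let $n\geq6$. On $\mE$ there is an ordered partition $(V_1,V_2,V_3)$ of the vertices into sets of size at most $n-3$, possibly empty, such that all the edges between $V_i$ and $V_j$ point toward $V_j$ whenever $i<j$. To find it, list the strongly connected components in a topological order. If one of them has at least three vertices, take it as $V_2$. Otherwise they are all singletons, and we cut the list in half.

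Suppose that the largest set has size $n-m$, so that $3\leq m\leq2n/3$. There are at most $3(2n)^m$ such partitions, and each separates at least $m(n-m)$ pairs of vertices. When $G$ and its orientation are both random, each separated pair satisfies the condition with probability $3/4$, independently. Hence the mean of $\Po(\mE)$ is at most
$$\sum_{3\leq m\leq2n/3}3\,\big(2n\,(3/4)^{n-m}\big)^m=O\big(n^3(3/4)^{3n}\big).$$
Here the terms with $4\leq m\leq9$ are negligible, and so are those with $m\geq10$ because $n-m\geq n/3$. Since $(3/4)^3<2^{-1.24}$, the lemma follows from Markov's inequality.
\end{proof}

Fix a graph $G$ satisfying the degree bounds and Lemma~\ref{lem:giant}, with $n$ large. Let $a,s,b$ be pairwise non-adjacent, and let $q_v=2^{-\deg(v)}$. If $a$ is a sink or $s$ is a source, then $a\not\to s$. The same reasoning applies to $s$ and $b$, so
\begin{align*}
\Po(a\not\to s)\,\Po(s\not\to b)&\geq(q_a+q_s-q_aq_s)(q_s+q_b-q_sq_b)\\
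&=q_aq_b+q_aq_s+q_sq_b+q_s^2-O(2^{-1.35n}).
\end{align*}

Suppose now that $a\not\to s$, that $s\not\to b$, and that $\mE$ does not occur. Some strongly connected component $L$ then misses at most two vertices. Each vertex outside $L$ has neighbors in $L$, and its edges to $L$ all point toward $L$ or all point away from $L$. There are three cases.
\begin{itemize}
\item If $s\in L$, then $a,b\notin L$. The edges between $a$ and $L$ point toward $a$, and those between $b$ and $L$ point toward $L$.
\item If $s\notin L$ and its edges point toward $L$, then $b\notin L$ and its edges point toward $L$.
\item If $s\notin L$ and its edges point away from $L$, then $a\notin L$ and its edges point away from $L$.
\end{itemize}
In each case the two vertices outside $L$ are non-adjacent, so all their neighbors are in $L$. Thus $a$ is a sink and $b$ is a source, or $s$ and $b$ are sources, or $a$ and $s$ are sinks. It follows that
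$$\Po(a\not\to s,\ s\not\to b)\leq q_aq_b+q_sq_b+q_aq_s+2^{-1.2n}.$$
Subtracting the two estimates gives $\Gamma(a,s,b)\leq-q_s^2+O(2^{-1.2n})$, uniformly over such triples. Since $q_s^2\geq2^{-1.1n}$, this is negative for large $n$, and Theorem~\ref{thm:typical} is proved.

\begin{thebibliography}{9}

\bibitem{AJL} S.~E. Alm, S.~Janson and S.~Linusson. Correlations for paths in random orientations of $G(n,p)$ and $G(n,m)$. \emph{Random Structures Algorithms}, 39:486--506, 2011.

\bibitem{AL} S.~E. Alm and S.~Linusson. A counter-intuitive correlation in a random tournament. \emph{Combin. Probab. Comput.}, 20:1--9, 2011.

\bibitem{BH} S.~Backman and S.~Hopkins. Fourientations and the Tutte polynomial. \emph{Res. Math. Sci.}, 4, 2017.

\bibitem{BF} O.~Bernardi and J.~J. Fang. Subgraphs versus orientations: infinite families of equidistributions. arXiv:2605.16028, 2026.

\bibitem{Gladkov} N.~Gladkov. A strong FKG inequality for multiple events. \emph{Bull. Lond. Math. Soc.}, 56, 2024.

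\bibitem{Harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{Linusson} S.~Linusson. A note on correlations in randomly oriented graphs. arXiv:0905.2881, 2009.

\bibitem{McD} C.~McDiarmid. General percolation and random graphs. \emph{Adv. in Appl. Probab.}, 13:40--60, 1981.

\bibitem{Narayanan} B.~Narayanan. Connections in randomly oriented graphs. \emph{Combin. Probab. Comput.}, 27:667--671, 2018.

\end{thebibliography}

\end{document}
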